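\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}
\newcommand{\Wi}{\mathrm{Wi}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Ca}{\mathrm{Ca}}
\newcommand{\Bo}{\mathrm{Bo}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Y}{\mathbb Y}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title{The Weissenberg effect at arbitrary Weissenberg number}
\author{Claude}
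\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A viscoelastic liquid stirred by a rotating rod rises along the rod. We prove this for Oldroyd--B and Lodge liquids with no smallness condition on the Weissenberg number, the polymer share of the viscosity, or the gap between rod and cup. We construct steady solutions of the free boundary problem and show that their surface rises monotonically towards the rod. Inertia is weak, the contact angle is right, and either surface tension or gravity is strong. At slow rotation, the same theorem justifies the Joseph--Fosdick formula for general simple fluids with a Newtonian solvent. The main ingredient is a coercivity estimate for steady axisymmetric perturbations of Couette flow that holds at every Weissenberg number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
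When a vertical rod rotates in water, centrifugal forces lower the surface near the rod. In a polymer solution the surface climbs instead. This is the Weissenberg effect~\cite{We}. Its usual explanation is that circular streamlines are under tension and squeeze the liquid inwards. One computes the vertical stress in Couette flow and balances it against gravity and surface tension.

This argument does not produce a solution. Once the surface is tilted, Couette flow exerts a tangential traction on it, so the flow must adjust. Whether the adjustment is small depends on the Weissenberg number $\Wi$, the product of the relaxation time and the rotation rate.
\begin{enumerate}[$\bullet$]
\item {\it Slow rotation.} For $\Wi\ll1$ the liquid is almost Newtonian. Joseph and Fosdick~\cite{JF} derived a formal expansion for general simple fluids, on which rod-climbing rheometry is based.
\item {\it Finite Weissenberg number.} The hoop stress now couples the swirl to the secondary motion, with coefficients of size $\Wi$ and $\Wi^2$. A steady neutral mode of Couette flow could turn a small tilt into a large response. In addition, the transport of stress by the secondary motion loses a derivative.
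\end{enumerate}
We show that there is no such mode, and we solve the free boundary problem in both regimes.

\subsection{Informal statement of main results}
In cylindrical coordinates, the liquid occupies $\mathcal D_h:=\{1<r<R,\ z<h(r)\}$. The cylinders rotate with angular velocities $\Omega_1,\Omega_2\in[-1,1]$. The steady velocity $u$, the pressure $p$ with its hydrostatic part removed, and the height $h$ satisfy
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\Rey\,(u\cdot\nabla)u-\dv\Sigma+\nabla p=0,\quad\dv u=0&\text{in $\mathcal D_h$},\\[1mm]
u=\Omega_1e_\theta\ \text{ on }r=1,\qquad u=R\Omega_2e_\theta\ \text{ on }r=R,\\[1mm]
u\cdot n=0,\quad(\Sigma-p)n=\Ca^{-1}(\mathcal H(h)-\Bo\,h)\,n&\text{on $z=h(r)$},\\[1mm]
h'(1)=h'(R)=0,\quad\int_1^Rh\,r\,dr=0.
\end{array}\right.
\end{equation}
Here $n$ is the upward normal and $\mathcal H(h):=r^{-1}\big(rh'/\sqrt{1+h'^2}\big)'$. The Reynolds, capillary and Bond numbers are $\Rey\ge0$, $\Ca>0$ and $\Bo\ge0$. The flow tends to Couette flow as $z\to-\infty$. For an Oldroyd--B liquid with polymer share $\beta\in(0,1)$, the extra stress is
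\begin{equation}\label{eq:OB}
\Sigma=2(1-\beta)D(u)+\tau,\qquad
\tau+\Wi\big(u\cdot\nabla\tau-(\nabla u)\tau-\tau(\nabla u)^T\big)=2\beta D(u).
\end{equation}

\begin{theor}[Informal statement]\label{th:informal}
Let $\Omega_1=1$ and $\Omega_2=0$. For all $R>1$, $\beta\in(0,1)$ and $\Wi>0$, there is $\delta>0$ such that, if
\[\Rey\le\delta\qquad\text{and}\qquad\Ca\le\delta(1+\Bo)^{1/8},\]
then \eqref{eq:main}--\eqref{eq:OB} has an axisymmetric solution with $h'<0$ on $(1,R)$. In particular, $h(1)>0>h(R)$.
\end{theor}

\begin{rem}
We comment on the scope of this result.
\begin{enumerate}[(a)]
\item {\it Smallness.} The condition on $\Ca$ holds when surface tension is strong, and also at any fixed surface tension when gravity is strong. It makes the slope of the surface small. The elastic stresses need not be small.
\item {\it Other fluids.} Theorem~\ref{th:main} allows a general relaxation kernel and a nonlinear memory term. At slow rotation it covers general simple fluids, see Corollary~\ref{cor:JF}.
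\item {\it Limitations.} We need a positive solvent viscosity and a right contact angle. We do not prove uniqueness, although our conclusions hold for every solution close to Couette flow. We make no claim of dynamical stability.
\end{enumerate}
\end{rem}

\subsection{Previous results}
\begin{enumerate}[$\bullet$]
\item {\it Formal and numerical theory.}
Oldroyd~\cite{Ol} and Serrin~\cite{Se} predicted the direction of the effect from Couette flow, leaving the tangential traction unbalanced. Systematic slow-rotation expansions are due to Joseph and Fosdick~\cite{JF}. Transient climbing is studied formally at small $\Wi$ in~\cite{RB}, and we refer to~\cite{CF} for recent simulations.
\item {\it Rigorous theory.}
Sattinger~\cite{Sa} treated a Newtonian liquid at slow rotation. The use of a right contact angle to remove the corners by reflection goes back to this work. The closest earlier result is due to Yang~\cite{Ya}, who proves well-posedness and the Weissenberg effect in the same geometry for a particular non-Newtonian model, by a splitting into a Stokes problem and a transport equation. To our knowledge, all previous existence results for rod climbing are perturbations of the state of rest, and none covers general fluids with memory.
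\item {\it Steady viscoelastic flows.}
Renardy~\cite{R1,R2} constructed slow steady flows in fixed domains. We borrow his idea of applying a transport operator to the momentum equation in order to recover a Stokes system without loss of derivatives.
\item {\it Elastic Couette flow.}
Larson, Shaqfeh and Muller~\cite{LSM} found an instability of inertialess Oldroyd--B Couette flow, which is oscillatory in their narrow-gap analysis. Our estimate~\eqref{eq:coercive} rules out steady axisymmetric neutral modes for every gap and every nonnegative memory kernel.
\end{enumerate}

\subsection{Structure of the article}
Section~\ref{sec:results} contains the precise statements and Section~\ref{sec:proof} their proofs. Appendix~\ref{app} gives the elliptic estimates for the Newtonian problem.

\subsection*{Notations}
\begin{enumerate}[$\bullet$]
\item We write $\lesssim$ for $\le C\times$, where $C$ depends only on $R$, on the kernel $m$ and the exponent $\nu$ introduced below, and on an upper bound $\Wi_0$ for $\Wi$.
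\item We set $(\nabla u)_{ij}:=\partial_ju_i$ and $D(u):=\frac12(\nabla u+(\nabla u)^T)$.
\item We set $X^k:=W^{k,2}\cap W^{k,4}$. For axisymmetric fields these are spaces of functions of $(r,z)$. Thus $X^1$ is an algebra of bounded H\"older continuous functions.
\item For functions of $r$, we write $\|\cdot\|_s$ for the norm of $W^{s,4}(1,R)$, and $\Delta_r:=r^{-1}\partial_rr\partial_r$. The trace space $Z:=W^{3/4,4}(1,R)$ of $X^1$ is an algebra, and $W^{11/4,4}(1,R)\subset C^2[1,R]$.
\end{enumerate}

\section{Main results}\label{sec:results}

\subsection{Constitutive law}
Define the strain history $E(s,x)$, $s\ge0$, by
\begin{equation}\label{eq:E}
\partial_sE+\Wi\big(u\cdot\nabla E-(\nabla u)E-E(\nabla u)^T\big)=2D(u),\qquad E|_{s=0}=0.
\end{equation}
Then $\mathrm{Id}+\Wi\,E(s)$ is the Finger tensor of the deformation over the last $s$ relaxation times. We consider stresses of the form
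\begin{equation}\label{eq:Sigma}
\Sigma=2(1-\beta)D(u)+\int_0^\infty m(s)E(s)\,ds+\Nc[E].
\end{equation}
The kernel satisfies, for some $\nu>0$,
\[m\ge0,\qquad\int_0^\infty e^{\nu s}m(s)\,ds<\infty,\qquad m_1=\beta<1,\qquad\text{where }m_j:=\int_0^\infty s^jm(s)\,ds.\]
Let $\Ec=\Ec_\nu$ be the space of continuous histories with $\|E\|_\Ec:=\sup_se^{-\nu s}|E(s)|<\infty$. The functional $\Nc$ takes symmetric values and is isotropic: $\Nc[OEO^T]=O\Nc[E]O^T$ for all orthogonal $O$. It is defined on a ball of $\Ec$ whose radius is fixed and large in terms of $R,\nu,\Wi_0$. We write $\|\Nc\|$ for its $C^3$ norm on that ball.

The case $\Nc=0$ is the Lodge liquid. If moreover $m(s)=\beta e^{-s}$, then integrating~\eqref{eq:E} against $m$ gives~\eqref{eq:OB}.

\subsection{Couette flow and the approximate surface}
For $u_*=r\Omega_*(r)e_\theta$, with shear rate $\gamma:=r\Omega_*'$, the history is
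\[E_*=s\gamma(e_r\otimes e_\theta+e_\theta\otimes e_r)+\Wi\,s^2\gamma^2e_\theta\otimes e_\theta.\]
By isotropy, the $rz$ and $\theta z$ components of the stress $\Sigma_*$ vanish. The shear stress is a function $\sigma(\gamma)=\gamma+O(\|\Nc\|)$, with error in $C^3$ on the relevant bounded interval. The azimuthal momentum equation says that $r^2\sigma(\gamma)$ is constant. For small $\|\Nc\|$, the function $\sigma$ is increasing, so the condition $\int_1^R\gamma\,dr/r=\Omega_2-\Omega_1$ determines this constant. We obtain
\begin{equation}\label{eq:Couette}
\|\Omega_*-\Omega_0\|_{C^3}\lesssim\|\Nc\|,\qquad\Omega_0'=\frac\kappa{r^3},\qquad\Omega_0(1)=\Omega_1,\qquad\kappa:=\frac{2R^2(\Omega_2-\Omega_1)}{R^2-1}.
\end{equation}
The radial momentum equation determines the pressure $p_*(r)$. Set $N_1:=\Sigma_{*,\theta\theta}-\Sigma_{*,rr}$ and $N_2:=\Sigma_{*,rr}-\Sigma_{*,zz}$. The vertical load $P:=p_*-\Sigma_{*,zz}$ then satisfies
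\begin{equation}\label{eq:P}
P'=\Rey\,r\Omega_*^2+\partial_rN_2-N_1/r.
\end{equation}
For a function $f$ with mean $\bar f$ with respect to $r\,dr$, let $\Gc f$ be the mean-zero solution of
\[(\Bo-\Delta_r)\Gc f=f-\bar f,\qquad(\Gc f)'(1)=(\Gc f)'(R)=0.\]
The classical prediction for the surface is $h_*:=\Ca\,\Gc P$. We shall use the notation
\[\Lambda:=(1+\Bo)^{1/2},\qquad\e:=\Ca\,\Lambda^{-1/4},\qquad[h]:=\|h\|_{11/4}+\Lambda\|h\|_{7/4}.\]

\subsection{Existence of steady flows}
A solution is an axisymmetric triple $(u,p,h)$ with $h\in W^{11/4,4}(1,R)$ and with $u-u_*\in X^2$, $\Sigma-\Sigma_*\in X^1$ and $\nabla(p-p_*)\in X^0$ on $\mathcal D_h$. The velocity is then $C^1$ and tangent to the boundary, and~\eqref{eq:E} is solved along trajectories.

\begin{theor}\label{th:main}
Given $R,m,\nu,\Wi_0$, there are $\delta>0$ and $C<\infty$ such that the following holds if $0<\Wi\le\Wi_0$ and $\Rey+\e+\|\Nc\|\le\delta$.
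\begin{enumerate}[(i)]
\item The problem \eqref{eq:main}, \eqref{eq:E}, \eqref{eq:Sigma} has a solution such that
\begin{equation}\label{eq:est}
\|u-u_*\|_{X^2}\le C\e\Lambda^{-1}\|P'\|_{L^\infty},\qquad[h-h_*]\le C\e\,\Ca\,\Lambda^{-1}\|P'\|_{L^\infty}.
\end{equation}
\item Every solution with $\|u-u_*\|_{X^2}+\|h\|_{11/4}\le C^{-1}$ satisfies~\eqref{eq:est}.
\item If $\min|P'|>C\e\|P'\|_{L^\infty}$, then for these solutions $h'$ has the same strict sign as $P'$ on $(1,R)$.
\end{enumerate}
\end{theor}

\subsection{Rod climbing}
We now take $\Omega_1=1$ and $\Omega_2=0$. The first consequence contains Theorem~\ref{th:informal}.

\begin{cor}[Arbitrary Weissenberg number]\label{cor:Lodge}
Let $\Nc=0$ and $\beta>0$. After decreasing $\delta$ in Theorem~\ref{th:main}, we have $h'<0$ on $(1,R)$ whenever $R^2\Rey\le10\,m_2\Wi$.
\end{cor}

Next consider a simple fluid with fading memory in the spirit of~\cite{CN},
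\begin{equation}\label{eq:simple}
\Sigma=2(1-\beta)D(u)+\Wi^{-1}\mathcal F[\Wi\,E].
\end{equation}
Here $\mathcal F$ is any isotropic $C^3$ functional near $0\in\Ec$ with $\mathcal F[0]=0$ and $D\mathcal F[0]E=\int mE\,ds$. In simple shear we have $N_j=\Wi^{-1}n_j(\Wi\,\gamma)$, where $n_j$ is even by isotropy. The zero-shear normal-stress coefficients are $\psi_j:=\frac12n_j''(0)$. Slowing down the rod in a given liquid amounts to letting $\Wi\downarrow0$ with $\Bo$, $\chi_1:=\Rey/\Wi$ and $\chi_2:=\Ca/\Wi$ fixed.

\begin{cor}[Joseph--Fosdick formula]\label{cor:JF}
For small $\Wi$, the problem \eqref{eq:main}, \eqref{eq:E}, \eqref{eq:simple} has a solution with
\[h=\chi_2\Wi^2\,\Gc\Pi+O(\Wi^3)\quad\text{in $C^2[1,R]$},\qquad\Pi':=\chi_1r\Omega_0^2-(\psi_1+4\psi_2)\kappa^2r^{-5}.\]
The surface is strictly decreasing if $\psi_1+4\psi_2>\chi_1R^2/27$, and strictly increasing if $\psi_1+4\psi_2<0$.
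\end{cor}

\section{Proof of the main results}\label{sec:proof}

From now on, $\nabla$ and $\dv$ act in the variables $(r,z)$. We write $d(v)$ for the symmetric gradient of a planar field $v=(v_r,v_z)$, and $\Dv S:=r^{-1}\dv(rS)$. We decompose velocities and symmetric tensors as
\[u=V+r\Omega e_\theta,\qquad S=S^m+r(S^\theta\otimes e_\theta+e_\theta\otimes S^\theta)+r^2S^{\theta\theta}e_\theta\otimes e_\theta,\]
where $V,S^m,S^\theta$ lie in the meridional plane. The bulk equations become $\dv(rV)=0$ and
\begin{equation}\label{eq:mom}
\begin{aligned}
\Rey\,(V\cdot\nabla V-r\Omega^2e_r)-\Dv\Sigma^m+r\Sigma^{\theta\theta}e_r+\nabla p&=0,\\
\Rey\,rV\cdot\nabla(r^2\Omega)-\dv(r^3\Sigma^\theta)&=0.
\end{aligned}
\end{equation}
The convected derivative in~\eqref{eq:E} is a Lie derivative, so that equation becomes
\begin{equation}\label{eq:hist}
\begin{aligned}
(\partial_s+\Wi\,V\cdot\nabla)E^m&=2d(V)+\Wi\big((\nabla V)E^m+E^m(\nabla V)^T\big),\\
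(\partial_s+\Wi\,V\cdot\nabla)E^\theta&=\nabla\Omega+\Wi\big((\nabla V)E^\theta+E^m\nabla\Omega\big),\\
(\partial_s+\Wi\,V\cdot\nabla)E^{\theta\theta}&=2V_r/r^3+2\Wi\,E^\theta\cdot\nabla\Omega.
\end{aligned}
\end{equation}

Let $Q:=(1,R)\times(-\infty,0)$, with top side $\Gamma$. Let $\Y$ be the space of pairs $Y=(v,\omega)\in X^2(Q)$ such that $\dv(rv)=0$, $v$ and $\omega$ vanish on the walls, and $v_z=0$ on $\Gamma$. These constraints imply
\begin{equation}\label{eq:corner}
\nabla v=0\quad\text{and}\quad\partial_z\omega=0\qquad\text{at the corners $(1,0)$ and $(R,0)$}.
\end{equation}
We call a function in $X^1$ or $Z$ \emph{compatible} if it vanishes at both corners.

We linearize around Couette flow but keep the transport term, with a frozen field $a$. We call $a\in X^2$ \emph{admissible} if $a=0$ on the walls, $a_z=0$ on $\Gamma$, and $\|a\|:=\|a\|_{X^2}$ is small enough. Its flow preserves $Q$ and $\Gamma$ and fixes the corners. Let $U_s:=e^{-s\Wi\,a\cdot\nabla}$ denote composition with the backward flow. With $G(s):=\int_s^\infty m$, set
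\[(\Ic_aF)(s):=\int_0^sU_\sigma F(s-\sigma)\,d\sigma,\qquad M_a:=1-\beta+\int_0^\infty G(s)U_s\,ds.\]
Thus $\Ic_a$ inverts $\partial_s+\Wi\,a\cdot\nabla$ with zero data at $s=0$. For $(v,\omega)\in\Y$, define
\begin{equation}\label{eq:linhist}
\begin{aligned}
A&:=\Ic_a(2d(v)),\\
b&:=\Ic_a\nabla\omega+b^1,\qquad b^1:=\Wi\,\Ic_a\big(\Omega_0'Ae_r+s\Omega_0'\partial_rv-s\Omega_0''v_re_r\big),\\
c&:=\Wi\,\Ic_a\big(2\Omega_0'b_r+2s\Omega_0'\partial_r\omega-2\Wi\,s^2\Omega_0'\Omega_0''v_r\big),
\end{aligned}
\end{equation}
and set $F_av:=\int mb^1\,ds$ and $T_a(v,\omega):=\int mc\,ds$. The linear problem is
\begin{equation}\label{eq:lin}
\left\{\begin{array}{ll}
-\Dv(2M_ad(v))+\big(2v_r/r^2+rT_a(v,\omega)\big)e_r+\nabla q=f&\text{in $Q$},\\[1mm]
-\dv\big(r^3(M_a\nabla\omega+F_av)\big)=k&\text{in $Q$},\\[1mm]
2M_ad(v)_{rz}=g_1,\qquad(M_a\nabla\omega+F_av)_z=g_2&\text{on $\Gamma$}.
\end{array}\right.
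\end{equation}

\begin{prop}[Linear problem]\label{prop:lin}
For admissible $a$, for $f,k\in X^0$, and for compatible $g=(g_1,g_2)\in Z$, the system~\eqref{eq:lin} has a unique solution $(Y,\nabla q)\in\Y\times X^0$. It satisfies
\[\|Y\|_{X^2}+\|\nabla q\|_{X^0}\lesssim\|(f,k)\|_{X^0}+\|g\|_Z.\]
\end{prop}

To flatten the surface, fix a bounded linear extension $h\mapsto\tilde h$ from $W^{11/4,4}(1,R)$ to $W^{3,4}(Q)$, with support in $\{z\ge-1\}$. Set $\Phi(r,z):=(r,z+\tilde h)$ and $J:=1+\partial_z\tilde h$. We pull all fields back by $\Phi$ without changing notation, so that $\nabla$ is replaced by $\nabla_h:=(\nabla\Phi)^{-T}\nabla$ in \eqref{eq:mom}--\eqref{eq:hist}. We then write
\[V=J^{-1}(\nabla\Phi)v,\qquad\Omega=\Omega_*+\omega,\qquad p=p_*+q,\qquad a:=v/J.\]
By the Piola identity, incompressibility and the boundary conditions on the velocity amount to $Y=(v,\omega)\in\Y$. Moreover, $V\cdot\nabla_h=a\cdot\nabla$. For small $\|h\|_{11/4}$, the norms $\|Y\|_{X^2}$ and $\|u-u_*\|_{X^2}$ are equivalent.

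\begin{prop}[Nonlinear terms]\label{prop:nl}
Let $h'(1)=h'(R)=0$, and assume that
\[\rho:=\Rey+\|\Nc\|+\|Y\|_{X^2}+\|h\|_{11/4}\]
is small enough. Then $\|\Sigma-\Sigma_*\|_{X^1}\lesssim\|Y\|_{X^2}$. The equations~\eqref{eq:mom} and the tangential stress conditions are equivalent to~\eqref{eq:lin}, with data $f,k,g$ depending only on $(Y,h)$. The function $g$ is compatible, and
\[\|(f,k)\|_{X^0}+\|g\|_Z\lesssim\rho\|Y\|_{X^2}+\|h\|_{7/4}.\]
\end{prop}

\begin{lem}[Capillary equation]\label{lem:cap}
Uniformly in $\Bo\ge0$,
\[[\Gc f]\lesssim\|f-\bar f\|_Z\qquad\text{and}\qquad[\Gc f]\lesssim\Lambda^{-1/4}\|f'\|_{L^4}.\]
If $\pm f'\ge\varpi>0$, then $\varpi\Lambda^{-2}\varphi_\Lambda\lesssim\pm(\Gc f)'$, where $\varphi_\Lambda(r):=\min\{1,\Lambda(r-1),\Lambda(R-r)\}$.
\end{lem}

\subsection{Transport estimates}
The Jacobian matrix of the flow at time $\Wi\,s$ differs from the identity by at most $C\|a\|se^{C\|a\|s}$. Hence, for $j=0,1$,
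\begin{equation}\label{eq:U}
\begin{aligned}
\|\nabla^jU_sf\|_{X^0}&\lesssim e^{C\|a\|s}\|\nabla^jf\|_{X^0},\\
\|U_sf-f\|_{X^0}+\|\nabla U_sf-U_s\nabla f\|_{X^0}&\lesssim\|a\|se^{C\|a\|s}\|\nabla f\|_{X^0}.
\end{aligned}
\end{equation}
Since $G(s)\lesssim e^{-\nu s}$ and $\int G=\beta$, we deduce, for any fixed smooth function $\phi(r)$,
\begin{equation}\label{eq:comm}
\begin{aligned}
\|(M_a-1)f\|_{X^0}+\|[\nabla,M_a]f\|_{X^0}&\lesssim\|a\|\|\nabla f\|_{X^0},\\
\|[\phi,M_a]f\|_{X^0}&\lesssim_\phi\|a\|\|f\|_{X^0}.
\end{aligned}
\end{equation}

We next invert $M_a$. For $\lambda\in\mathbb C$ with $\Re\lambda>-\nu$, set $\widehat M(\lambda):=1-\beta+\int Ge^{-\lambda s}ds$. Then $\widehat M(0)=1$ and
\[\lambda\widehat M(\lambda)=(1-\beta)\lambda+\int_0^\infty m(s)(1-e^{-\lambda s})\,ds.\]
The right-hand side has positive real part if $\Re\lambda\ge0$ and $\lambda\ne0$, except when $m=0$, in which case $\widehat M=1$. As $\widehat M\to1-\beta$ at infinity, $\widehat M$ has no zero in some half-plane $\Re\lambda\ge-\nu_1$ with $0<\nu_1<\nu$.

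The Paley--Wiener theorem~\cite[Chapter~2]{GLS} states that, if $k_0\in L^1(\mathbb R_+)$ and $1+\hat k_0$ has no zero in $\Re\lambda\ge0$, then $(1+\hat k_0)^{-1}-1$ is the Laplace transform of a function in $L^1(\mathbb R_+)$. Applied to $k_0=e^{\nu_1s}G/(1-\beta)$, it gives $1/\widehat M=(1-\beta)^{-1}+\widehat K$ with $e^{\nu_1s}K\in L^1$. By the semigroup property and~\eqref{eq:U},
\begin{equation}\label{eq:Minv}
M_a^{-1}=(1-\beta)^{-1}+\int_0^\infty K(s)U_s\,ds.
\end{equation}
Both $M_a$ and $M_a^{-1}$ are uniformly bounded on $X^0$, $X^1$ and $Z$, and on $\{q:\nabla q\in X^0\}$ modulo constants. They commute with the trace on $\Gamma$ and preserve compatibility.

For histories, set $F^\sharp:=\operatorname{ess\,sup}_se^{-\nu s}|F(s,\cdot)|$ and $\|F\|_{X^j(\Ec)}:=\sum_{i\le j}\|(\nabla^iF)^\sharp\|_{X^0}$. We have $(\Ic_aF)^\sharp\le\int_0^\infty e^{-\nu\sigma}U_\sigma F^\sharp\,d\sigma$. The same pointwise argument applies to $\nabla\Ic_aF$ and $(\Ic_a-\Ic_0)F$, and gives
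\begin{equation}\label{eq:I}
\|\Ic_aF\|_{X^j(\Ec)}\lesssim\|F\|_{X^j(\Ec)},\qquad\|(\Ic_a-\Ic_0)F\|_{X^0(\Ec)}\lesssim\|a\|\|F\|_{X^1(\Ec)}.
\end{equation}
Applying this successively in~\eqref{eq:linhist}, we get
\begin{equation}\label{eq:FT}
\|F_a\|_{\Y\to X^1}+\|T_a\|_{\Y\to X^1}\lesssim1,\qquad\|F_a-F_0\|_{\Y\to X^0}+\|T_a-T_0\|_{\Y\to X^0}\lesssim\|a\|.
\end{equation}
By~\eqref{eq:corner}, the function $(F_av)_z$ is compatible.

\subsection{Proof of Proposition~\ref{prop:lin}}
The proof has three steps.

\step1 Prescribed hoop stress.\\
Replace $T_a(v,\omega)$ in~\eqref{eq:lin} by a given $y\in X^0$. The system is then triangular. Set $\mathcal Sv:=-\Dv(2d(v))+2v_re_r/r^2$ and $q=M_a\tilde q$. By~\eqref{eq:comm} and~\eqref{eq:Minv}, the problem for $v$ reads
\[\mathcal Sv+\nabla\tilde q=M_a^{-1}(f-rye_r)+\mathcal R(v,\nabla\tilde q),\qquad2d(v)_{rz}=M_a^{-1}g_1\ \text{ on $\Gamma$},\]
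where $\mathcal R:X^2\times X^0\to X^0$ is linear with norm $\lesssim\|a\|$. Lemma~\ref{lem:ell} and a Neumann series give a unique solution. Likewise, the problem for $\omega$ reads
\[-\dv(r^3\nabla\omega)=M_a^{-1}\big(k+\dv(r^3F_av)\big)+\mathcal R'\omega,\qquad\partial_z\omega=M_a^{-1}\big(g_2-(F_av)_z\big)\ \text{ on $\Gamma$},\]
with $\|\mathcal R'\|_{X^2\to X^0}\lesssim\|a\|$ and compatible boundary data. It is solved in the same way, and
\begin{equation}\label{eq:tri}
\|Y\|_{X^2}+\|\nabla q\|_{X^0}\lesssim\|(f,k,y)\|_{X^0}+\|g\|_Z.
\end{equation}
For $f=k=g=0$, denote the solution by $Y_a[y]$, and set $\Kc_ay:=T_a(Y_a[y])$. By linearity, it suffices to show that $1-\Kc_a$ has a uniformly bounded inverse on $X^0$.

\step2 Coercivity for $a=0$.\\
Now $M_0=1$ and $\Ic_0$ is integration in $s$. Set $\alpha:=\frac12\Wi\,\kappa m_2$ and $\alpha_1:=\Wi^2\kappa^2m_3$. From~\eqref{eq:linhist} and $\Omega_0'=\kappa/r^3$, we compute
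\begin{align*}
r^3F_0v&=\alpha\big(2\partial_rv+\nabla v_r+3v_re_r/r\big),\\
T_0(v,\omega)&=4\alpha r^{-3}\partial_r\omega+\alpha_1r^{-6}\big(\partial_rv_r+3v_r/r\big).
\end{align*}
Consider~\eqref{eq:lin} with $k=g=0$ and $f\in L^2$. Let $\mathbb V$ be the space of $H^1$ pairs satisfying the constraints that define $\Y$, and let $(w,\phi)\in\mathbb V$ be a test function. Integrals are taken over $Q$ with respect to $dr\,dz$. Since $v_z\in H^1_0(Q)$, we have $\int\partial_rv_z\partial_z\phi=\int\partial_zv_z\partial_r\phi$. Incompressibility then gives
\[\int\partial_rv\cdot\nabla\phi=\int(\dv v)\,\partial_r\phi=-\int\frac{v_r}r\,\partial_r\phi.\]
In terms of the new unknown
\[\zeta:=\omega+\alpha v_r/r^3,\]
the weak formulation therefore becomes
\begin{equation}\label{eq:weak}
\begin{aligned}
\mathfrak a(v,w)+\int\Big(\frac{4\alpha}r\partial_r\Big(\zeta-\frac{\alpha v_r}{r^3}\Big)+\frac{\alpha_1}{r^4}\Big(\partial_rv_r+\frac{3v_r}r\Big)\Big)w_r&=\int rf\cdot w,\\
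\int r^3\nabla\zeta\cdot\nabla\phi+4\alpha\int\frac{v_r}r\,\partial_r\phi&=0,
\end{aligned}
\end{equation}
where $\mathfrak a(v,w):=\int2r\big(d(v):d(w)+v_rw_r/r^2\big)$. As $\Gamma$ is flat, Korn's identity gives $\mathfrak a(v,v)=\int r(|\nabla v|^2+v_r^2/r^2)$.

Take $(w,\phi)=(v,\zeta)$ and add the two left-hand sides. Since $\int r^{-4}v_r\partial_rv_r=2\int r^{-5}v_r^2$, the sum is
\[\mathfrak B=\mathfrak a(v,v)+\int r^3|\nabla\zeta|^2+8\alpha\int\frac{v_r}r\,\partial_r\zeta+(4\alpha^2+5\alpha_1)\int\frac{v_r^2}{r^5}.\]
The Cauchy--Schwarz inequality gives $m_2^2\le m_1m_3\le m_3$. Hence $\alpha_1\ge4\alpha^2$, and so $4\alpha^2+5\alpha_1\ge24\alpha^2$. On the other hand,
\[8\Big|\alpha\frac{v_r}r\,\partial_r\zeta\Big|\le\tfrac23r^3|\partial_r\zeta|^2+24\alpha^2\frac{v_r^2}{r^5}.\]
For every value of $\Wi$, we conclude that
\begin{equation}\label{eq:coercive}
\mathfrak B\ge\int r|\nabla v|^2+\tfrac13\int r^3|\nabla\zeta|^2.
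\end{equation}

By Poincar\'e's inequality in $r$ and the Lax--Milgram theorem, \eqref{eq:weak} has a unique solution, with $H^1$ norm $\lesssim\|f\|_{L^2}$. In particular, $T_0(v,\omega)\in L^2$. Applying the last part of Lemma~\ref{lem:ell} to each equation in~\eqref{eq:weak} gives $v,\zeta\in H^2$. As $H^1\subset X^0$, this yields $\|T_0(v,\omega)\|_{X^0}\lesssim\|f\|_{L^2}$.

Given $y_0\in X^0$, choose $f=-ry_0e_r$ and set $y:=y_0+T_0(v,\omega)$. Weak solutions of the triangular system are unique, so $(v,\omega)=Y_0[y]$. Thus $(1-\Kc_0)y=y_0$ and $\|y\|_{X^0}\lesssim\|y_0\|_{X^0}$. The operator $1-\Kc_0$ is also injective by~\eqref{eq:coercive}, so it has a bounded inverse on $X^0$.

\step3 Comparison of $\Kc_a$ and $\Kc_0$.\\
Let $(v,\omega)=Y_a[y]$. This is a weak solution of the triangular system for $a=0$ with the additional fluxes
\[2(M_a-1)d(v)\qquad\text{and}\qquad(M_a-1)\nabla\omega+(F_a-F_0)v.\]
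There are no boundary terms, because the total tangential tractions vanish on $\Gamma$. By~\eqref{eq:comm}, \eqref{eq:FT} and~\eqref{eq:tri}, these fluxes have $L^2$ norm $\lesssim\|a\|\|y\|_{X^0}$. The energy estimates for $v$ and then for $\omega$ give
\[\|Y_a[y]-Y_0[y]\|_{H^1}\lesssim\|a\|\|y\|_{X^0}.\]
Since $T_0:H^1\to L^2$ is bounded, \eqref{eq:FT} implies $\|\Kc_a-\Kc_0\|_{X^0\to L^2}\lesssim\|a\|$. Both operators are uniformly bounded from $X^0$ to $X^1\subset L^\infty$. By interpolation,
\[\|\Kc_a-\Kc_0\|_{X^0\to X^0}\lesssim\|a\|^{1/2},\]
and the conclusion follows from Step~2.\qed

\subsection{Proof of Proposition~\ref{prop:nl}}
We write $\Oc$ for any term whose norm in $X^1$, or in $X^1(\Ec)$, is $\lesssim\rho\|Y\|_{X^2}$. Since $\|\nabla\tilde h\|_{X^2}\lesssim\rho$, the field $a$ is admissible and
\[V=v+\Oc,\qquad\nabla_hV=\nabla v+\Oc,\qquad\nabla_h\omega=\nabla\omega+\Oc.\]

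\step1 Expansion of the stress.\\
The Couette history is $E_*^m=0$, $E_*^\theta=s\Omega_*'e_r$, $E_*^{\theta\theta}=\Wi\,s^2\Omega_*'^2$. Set $\tilde b:=E^\theta-E_*^\theta$ and $\tilde c:=E^{\theta\theta}-E_*^{\theta\theta}$. Then~\eqref{eq:hist} reads
\begin{align*}
E^m&=\Ic_a\big(2d_h(V)+\Wi((\nabla_hV)E^m+E^m(\nabla_hV)^T)\big),\\
\tilde b&=\Ic_a\nabla_h\omega+\Wi\,\Ic_a\big(\Omega_*'E^me_r+s\Omega_*'(\nabla_hV)e_r-s\Omega_*''V_re_r\big)\\
&\qquad+\Wi\,\Ic_a\big((\nabla_hV)\tilde b+E^m\nabla_h\omega\big),\\
\tilde c&=\Ic_a(2V_r/r^3)+\Wi\,\Ic_a\big(2\Omega_*'\tilde b_r+2s\Omega_*'e_r\cdot\nabla_h\omega-2\Wi\,s^2\Omega_*'\Omega_*''V_r\big)\\
&\qquad+2\Wi\,\Ic_a(\tilde b\cdot\nabla_h\omega).
\end{align*}
Multiplication $X^1\times X^1(\Ec)\to X^1(\Ec)$ is bounded. By~\eqref{eq:I}, the first two equations are therefore solved successively by Neumann series, and the third is explicit. We also have
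\[\Ic_a(2v_r/r^3)=2sv_r/r^3-\Wi\,\Ic_a\big(2s\,a\cdot\nabla(v_r/r^3)\big)=2sv_r/r^3+\Oc.\]
Comparing with~\eqref{eq:linhist} and using~\eqref{eq:Couette}, we find
\[E^m=A+\Oc,\qquad\tilde b=b+\Oc,\qquad\tilde c=2sv_r/r^3+c+\Oc.\]
In particular, $\|E-E_*\|_{X^1(\Ec)}\lesssim\|Y\|_{X^2}$.

By isotropy, $\Nc$ can be evaluated on components in the frame $(e_r,e_\theta,e_z)$. For small histories $F,F'$, the map $\Psi(r,F):=\Nc[E_*(r)+F]-\Nc[E_*(r)]$ satisfies $\Psi(r,0)=0$ and
\[|\Psi(r,F)-\Psi(r',F')|\lesssim\|\Nc\|\big(\|F-F'\|_\Ec+|r-r'|\,\|F\|_\Ec\big).\]
Along almost every coordinate line, $F=E-E_*$ is absolutely continuous with values in $\Ec$, and its increments are bounded by the integral of $(\nabla F)^\sharp$. It follows that $\Nc[E]-\Nc[E_*]=\Oc$.

For $f$ independent of $s$, we have $(1-\beta)f+\int m\,\Ic_af\,ds=M_af$. We thus obtain
\begin{equation}\label{eq:stress}
\begin{gathered}
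(\Sigma-\Sigma_*)^m=2M_ad(v)+\Oc,\qquad(\Sigma-\Sigma_*)^\theta=M_a\nabla\omega+F_av+\Oc,\\
(\Sigma-\Sigma_*)^{\theta\theta}=2v_r/r^3+T_a(v,\omega)+\Oc.
\end{gathered}
\end{equation}

\step2 The data.\\
Couette flow depends only on $r$, so it solves~\eqref{eq:mom} in $\mathcal D_h$. Subtract its equations, and multiply the meridional equation by $(\nabla\Phi)^T$, so that the pressure term becomes exactly $\nabla q$. Define $f$ and $k$ as the left-hand sides of~\eqref{eq:lin} minus the resulting expressions. They do not involve $q$. They consist of inertial terms, of derivatives of the remainders in~\eqref{eq:stress}, and of terms containing $\Sigma-\Sigma_*$ or its gradient with a factor $\nabla\tilde h$. Hence $\|(f,k)\|_{X^0}\lesssim\rho\|Y\|_{X^2}$.

The tangential stress conditions are equivalent to the last line of~\eqref{eq:lin} with
\begin{align*}
g_1&:=2M_ad(v)_{rz}-\Sigma_{rz}-\frac{h'}{1-h'^2}(\Sigma_{zz}-\Sigma_{rr}),\\
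g_2&:=(M_a\nabla\omega+F_av)_z-\Sigma^\theta_z+h'\Sigma^\theta_r.
\end{align*}
As $\Sigma_{*,rz}=\Sigma^\theta_{*,z}=0$, the bound on $g$ follows from~\eqref{eq:stress}.

At a corner, \eqref{eq:corner} shows that $V=0$, $\nabla_hV=0$, and $\nabla_h\Omega$ is parallel to $e_r$. The history there is that of a simple shear in the $(r,\theta)$ plane, so $\Sigma_{rz}=\Sigma^\theta_z=0$ by isotropy. The other terms in $g$ also vanish there. Thus $g$ is compatible.\qed

\subsection{Proof of Lemma~\ref{lem:cap}}
Let $H:=\Gc f$. Its derivative vanishes at both endpoints and solves
\begin{equation}\label{eq:Hprime}
(\Bo+r^{-2}-\Delta_r)H'=f'.
\end{equation}
Testing the equation for $H$ with $rH^3$, and~\eqref{eq:Hprime} with $rH'^3$, bounds $\Bo\,H$ and $\Bo\,H'$ in $L^4$ by $f-\bar f$ and $f'$ respectively. The equations then give
\[\Lambda^2\|H\|_j+\|H\|_{j+2}\lesssim\|f-\bar f\|_j\qquad\text{for $j=0,1$}.\]
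By interpolation, this also holds for $j=\frac34$. The first claim follows, since $\|H\|_{7/4}^2\lesssim\|H\|_{3/4}\|H\|_{11/4}$. The case $j=1$ gives $\|H\|_s\lesssim\Lambda^{s-3}\|f'\|_{L^4}$ for $1\le s\le3$, which proves the second claim.

Finally, the function $\phi:=(1-e^{-\Lambda(r-1)})(1-e^{-\Lambda(R-r)})$ vanishes at the endpoints and satisfies $\varphi_\Lambda\lesssim\phi$ and $(\Bo+r^{-2}-\Delta_r)\phi\lesssim\Lambda^2$. The last claim follows from the maximum principle for~\eqref{eq:Hprime}.\qed

\subsection{Proof of Theorem~\ref{th:main}}
Set $\mu:=\e\|P'\|_{L^\infty}$. By~\eqref{eq:P}, we have $\mu\lesssim\e$. By Lemma~\ref{lem:cap}, we have $[h_*]\le C_1\mu$ for some constant $C_1$.

\step1 A fixed-point problem.\\
The normal stress condition reads $\Bo\,h-\mathcal H(h)=\Ca\,(p-n\cdot\Sigma n)$. As the additive constant in $p$ is free, this condition and the constraints on $h$ are equivalent to
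\begin{equation}\label{eq:normal}
h=h_*+\Gc\Big(\Ca\,\big(q-n\cdot\Sigma n+\Sigma_{*,zz}\big)\big|_\Gamma+\mathcal H(h)-\Delta_rh\Big).
\end{equation}
Given small $(Y,h)$ satisfying these constraints, compute $a,\Sigma,f,k,g$ as in Proposition~\ref{prop:nl}. Let $(\hat Y,\hat q)$ solve~\eqref{eq:lin}, and let $\hat h$ be the right-hand side of~\eqref{eq:normal} with $\hat q$ in place of $q$. Small solutions of the free boundary problem are exactly the fixed points of $(Y,h)\mapsto(\hat Y,\hat h)$.

Since $Z$ is an algebra, we have $\|\mathcal H(h)-\Delta_rh\|_Z\lesssim\|h\|_{7/4}^2\|h\|_{11/4}$. The trace of $\hat q$, minus its mean, is bounded in $Z$ by $C\|\nabla\hat q\|_{X^0}$. Propositions~\ref{prop:lin} and~\ref{prop:nl} and Lemma~\ref{lem:cap} therefore yield
\begin{equation}\label{eq:map}
\begin{aligned}
\|\hat Y\|_{X^2}+\|\nabla\hat q\|_{X^0}&\le C_0\big(\rho\|Y\|_{X^2}+\|h\|_{7/4}\big),\\
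[\hat h-h_*]&\lesssim\Ca\,\big(\|Y\|_{X^2}+\|h\|_{7/4}\big)+\|h\|_{7/4}^2\|h\|_{11/4}.
\end{aligned}
\end{equation}
Let $\mathbb B$ be the convex set of such pairs with $[h]\le2C_1\mu$ and $\|Y\|_{X^2}\le4C_0C_1\mu/\Lambda$. On $\mathbb B$ we have $\rho\lesssim\delta$. For small $\delta$, the first estimate shows that $\hat Y$ obeys the same bound as $Y$. Since $\mu^2\lesssim\e\le\Ca$, the second gives
\begin{equation}\label{eq:hhat}
[\hat h-h_*]\lesssim\Ca\,\mu/\Lambda\le\delta\mu.
\end{equation}
Thus $\mathbb B$ is mapped into itself.

\step2 Weak continuity.\\
The set $\mathbb B$ is compact and metrizable for the weak topology of $X^2\times W^{11/4,4}$. Let $(Y_n,h_n)\rightharpoonup(Y,h)$ in $\mathbb B$. Then $Y_n\to Y$ and $a_n\to a$ in $C^1_{\rm loc}(\overline Q)$, and $\tilde h_n\to\tilde h$ in $C^2$. Consequently, the flows converge locally uniformly, and so do the histories $E_n(s,x)$.

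For small $\delta$, the history estimates above also hold with $\nu/2$ in place of $\nu$. Hence $E_n(\cdot,x)\to E(\cdot,x)$ in $\Ec_\nu$ for each $x$. It follows that $\Sigma_n-\Sigma_*$ converges pointwise, and thus weakly in $X^1$. The same reasoning applies to $M_{a_n}\nabla Y_n$, $F_{a_n}v_n$ and $T_{a_n}(Y_n)$. The data $(f_n,k_n,g_n)$ therefore converge weakly to $(f,k,g)$.

The sequence $(\hat Y_n,\nabla\hat q_n)$ is bounded. By the same argument, each of its weak limit points solves~\eqref{eq:lin} with the limiting field and data. Uniqueness in Proposition~\ref{prop:lin} identifies the limit as $(\hat Y,\nabla\hat q)$. Passing to the limit in~\eqref{eq:normal} gives $\hat h_n\rightharpoonup\hat h$.

The Schauder--Tychonoff theorem now provides a fixed point in $\mathbb B$. Together with~\eqref{eq:hhat}, this proves~(i).

\step3 Proof of (ii) and (iii).\\
A small solution is a fixed point, so~\eqref{eq:map} gives $\|Y\|_{X^2}\le2C_0\|h\|_{7/4}$. It then gives $[h-h_*]\lesssim(\delta+\rho^2)[h]$. For $\delta$ and $\rho$ small enough, we deduce $[h]\le2C_1\mu$. The solution thus lies in $\mathbb B$, which proves~(ii).

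The function $h'-h_*'$ vanishes at both endpoints. It is bounded by $C\|h-h_*\|_{7/4}$, and its derivative is bounded by $C\|h-h_*\|_{11/4}$. By~\eqref{eq:est},
\[|h'-h_*'|\lesssim\Lambda^{-1}\varphi_\Lambda[h-h_*]\lesssim\e\|P'\|_{L^\infty}\,\Ca\,\Lambda^{-2}\varphi_\Lambda.\]
If $P'$ does not vanish, Lemma~\ref{lem:cap} shows that $h_*'$ has the sign of $P'$, with $\min|P'|\,\Ca\,\Lambda^{-2}\varphi_\Lambda\lesssim|h_*'|$. This proves~(iii).\qed

\subsection{Proof of Corollaries~\ref{cor:Lodge} and~\ref{cor:JF}}
Here $\Omega_0=(R^2/r^2-1)/(R^2-1)$. Maximizing $r^2(R^2-r^2)^2$ gives
\begin{equation}\label{eq:27}
r^6\Omega_0^2\le\kappa^2R^2/27.
\end{equation}

If $\Nc=0$, then $\Omega_*=\Omega_0$, $N_1=\Wi\,m_2\kappa^2r^{-4}$ and $N_2=0$. Under the assumption $R^2\Rey\le10\,m_2\Wi$, we deduce from~\eqref{eq:P} and~\eqref{eq:27} that
\[\tfrac12\Wi\,m_2\kappa^2r^{-5}\le-P'\le\Wi\,m_2\kappa^2r^{-5}.\]
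Hence $\|P'\|_{L^\infty}\le2R^5\min|P'|$, and Corollary~\ref{cor:Lodge} follows from Theorem~\ref{th:main}(iii).

The law~\eqref{eq:simple} has the form~\eqref{eq:Sigma} with $\Nc[E]=\Wi^{-1}\mathcal F[\Wi\,E]-\int mE\,ds$. On any fixed ball, Taylor's formula gives $\|\Nc\|=O(\Wi)$. Since $\Rey$ and $\e$ are also $O(\Wi)$, Theorem~\ref{th:main} applies for small $\Wi$. By~\eqref{eq:Couette}, we have $\gamma=\kappa/r^2+O(\Wi)$ in $C^1$. Therefore,
\[N_1/r=\Wi\,\psi_1\kappa^2r^{-5}+O(\Wi^2),\qquad\partial_rN_2=-4\Wi\,\psi_2\kappa^2r^{-5}+O(\Wi^2).\]
This means that $P'=\Wi\,\Pi'+O(\Wi^2)$ uniformly. Lemma~\ref{lem:cap} and~\eqref{eq:est} give the expansion of $h$. By~\eqref{eq:27}, the function $\Pi'$ is negative on $[1,R]$ under the first condition of Corollary~\ref{cor:JF}. It is positive under the second. Theorem~\ref{th:main}(iii) concludes the proof.\qed

\appendix
\section{The Newtonian problem in the half-strip}\label{app}

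\begin{lem}\label{lem:ell}
For $f,k\in X^0$ and compatible $g_1,g_2\in Z$, there is a unique $((v,\omega),\nabla q)\in\Y\times X^0$ such that
\[\mathcal Sv+\nabla q=f,\quad-\dv(r^3\nabla\omega)=k\quad\text{in $Q$},\qquad2d(v)_{rz}=g_1,\quad\partial_z\omega=g_2\quad\text{on $\Gamma$}.\]
It depends boundedly on the data. If $g=0$ and $f,k\in L^2$, the unique weak solution in $\mathbb V$ has $H^2$ norm $\lesssim\|(f,k)\|_{L^2}$.
\end{lem}

\begin{proof}
We first lift the boundary data. Given a compatible scalar function $g$, we construct $\psi\in W^{3,4}(Q)$ with bounded support such that
\[\psi=\partial_z\psi=0,\quad\partial_z^2\psi=g\quad\text{on $\Gamma$},\qquad\psi=\partial_r\psi=0\quad\text{on the walls}.\]
By a partition of unity and symmetry, we may assume that $g$ vanishes near $R$. Since $g(1)=0$, its extension by zero belongs to $W^{3/4,4}(\mathbb R)$. Set
\[\psi(r,z):=\tfrac12z^2\chi(z)\int g(r+zt)\,\vartheta(t)\,dt,\]
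where $\vartheta\in C_c^\infty(0,1)$ has integral one and $\chi$ is a narrow cut-off equal to one near zero. This is the usual trace lifting, which is bounded into $W^{3,4}(\mathbb R\times\mathbb R_-)$. It vanishes for $r\le1$ and near $r=R$, as required.

Subtract from $v$ the field $r^{-1}(-\partial_z\psi,\partial_r\psi)$ associated with $-rg_1$, and from $\omega$ the function $\partial_z\psi$ associated with $g_2$. This reduces the problem to $g=0$.

Now extend $v_r,q,\omega,f_r,k$ evenly in $z$, and $v_z,f_z$ oddly. We obtain the Stokes system in the annular cylinder $\{1<r<R\}\subset\mathbb R^3$ and a scalar elliptic equation in a strip, both with Dirichlet conditions. Each has a unique $H^1$ solution by the Poincar\'e inequality and the Lax--Milgram theorem, and this solution inherits the symmetries of the data.

Let $Q_j$ be the slab $j<z<j+1$ and $Q_j'$ the slab $j-1<z<j+2$. Interior and boundary regularity~\cite[Chapter~IV]{Ga} gives, for $t=2,4$,
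\[\|v\|_{W^{2,t}(Q_j)}+\|\nabla q\|_{L^t(Q_j)}\lesssim\|f\|_{L^t(Q_j')}+\|v\|_{H^1(Q_j')},\]
and the same estimate holds for $\omega$. Summing over $j$ and using $\ell^2\subset\ell^4$ gives the stated bounds. Uniqueness in $\Y$ follows by testing with elements of $\mathbb V$ of bounded support. These are dense, as one sees by cutting off the stream function, which belongs to $H^2(Q)$ and vanishes on $\partial Q$.
\end{proof}

\end{document}
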